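# Eigenstate thermalization and multi-resolvent local laws for non-separable sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K=N^{-1}\sum_{a=1}^N g_ag_a^*$, where the $g_a$ are independent centered vectors of dimension $n\asymp N$ with covariance $\Sigma$. We assume only that the quadratic forms $g_a^*Ag_a$ concentrate, and we prove that the eigenvectors of $K$ inherit this property. For every deterministic matrix $A$,
$$u_i^*Au_j=\delta_{ij}\operatorname{Tr}A\Gamma(\lambda_i)+O(N^{-1+\varepsilon}\|A\|_F),$$
where $\Gamma$ is an explicit function of $\Sigma$ and the eigenvalue. This is the eigenstate thermalization hypothesis at its optimal rate, for observables of any rank. It holds in the bulk and at regular edges, and a weaker bound holds through cusps. We prove corresponding estimates for the Gram matrix, and local laws at the optimal scale for products of any number of resolvents. The proof reveals the samples one at a time and follows the resolvent as an approximate martingale. It uses neither cumulants nor comparison with a Gaussian matrix.

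## 1. Introduction

### 1.1. Sample covariance matrices and their eigenvectors

Let $g_1,\dots,g_N$ be independent centered vectors in $\mathbb R^n$ or $\mathbb C^n$ with common covariance $\Sigma$. Write
$$X=N^{-1/2}[g_1,\dots,g_N]=\sum_i\sqrt{\lambda_i}\,u_iv_i^*,\qquad K=XX^*.$$
The $u_i$ are the principal components of the data, and the $v_i$ are the eigenvectors of the Gram matrix $X^*X$. When $n\asymp N$ and the quadratic forms of the $g_a$ concentrate, the eigenvalues $\lambda_i$ follow the deformed Marchenko–Pastur law [MP67, BZ08].

The performance of a spectral method also depends on the *overlaps* $u_i^*Au_j$. For example, the best Frobenius approximation of $\Sigma$ that is diagonal in the basis $(u_i)$ has eigenvalues $u_i^*\Sigma u_i$ [LP11]. The test errors of ridge regression and principal component regression involve the whole array $u_i^*\Sigma u_j$.

### 1.2. Local laws: from one resolvent to several

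A local law approximates $R(z)=(K-z)^{-1}$ by a deterministic matrix when $\operatorname{Im}z$ is only slightly larger than the eigenvalue spacing. Knowles and Yin [KY17] proved the anisotropic local law for *separable* data, meaning $g=\Sigma^{1/2}w$ where $w$ has independent entries. Fan, Ma, Paquette and Wang [FMPW26] began a local theory for non-separable data, based on the hypothesis
$$|g^*Ag-\operatorname{Tr}\Sigma A|\prec\|A\|_F.\tag{1.1}$$
Their anisotropic law needs a further condition on cumulant tensors, which Ma and Misiakiewicz [MM26] removed.

These laws bound $|u_i^*Au_j|$ by $N^{-1+\varepsilon}$ times the trace norm of $A$, which gives no information for $A=\Sigma$. Individual overlaps are instead controlled by a product of two resolvents. With $\eta_j=\operatorname{Im}z_j$,
$$\operatorname{Tr}\,\operatorname{Im}R(z_1)\,A\,\operatorname{Im}R(z_2)\,A^*=\sum_{i,j}\frac{\eta_1\eta_2\,|u_i^*Au_j|^2}{|\lambda_i-z_1|^2|\lambda_j-z_2|^2}.\tag{1.2}$$

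### 1.3. Beyond delocalization: the main question

If the $u_i$ were independent Gaussian vectors with covariances of norm $O(1/N)$, their overlaps would fluctuate on the scale $\|A\|_F/N$. The assertion that true eigenvectors do so is the optimal form of the *eigenstate thermalization hypothesis* (ETH) [Deu91, Sre94]. It says that the vectors $\sqrt N u_i$ satisfy the analogue of (1.1). We therefore ask:

> *Does concentration of quadratic forms pass from the data to the eigenvectors?*

### 1.4. Main contributions

We assume only (1.1) and the usual proportional scaling.

1. **Eigenstate thermalization** (Theorem 2.5). The answer is yes, in the bulk and at regular edges. For the Gram matrix the optimal rate also holds at cusps.
2. **Products of resolvents** (Theorem 2.3). We prove averaged and anisotropic local laws for $R(z_1)A_1R(z_2)\cdots R(z_k)$, for every $k$.
3. **Local laws in Frobenius norm** (Theorem 2.4). We obtain a single-resolvent law for observables of arbitrary rank, and the asymptotics of (1.2) on windows containing $N^\varepsilon$ eigenvalues.

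As a consequence, the Ledoit–Péché shrinkage formula holds for individual eigenvectors with error $N^{-1/2+\varepsilon}$, including at the edge. This applies to log-concave data and to deep random features.

### 1.5. Related work

**Sample covariance matrices.** For separable data, Lin and Pan [LP24] estimate overlaps with observables of bounded operator norm. The closest result to ours is that of Nykyforchyn [Nyk26]. He proves ETH with the Frobenius norm, and laws for one and two resolvents, for complex separable data in the bulk. We remove separability, cover real data, and reach the edges. To our knowledge, the optimal edge rate for general $\Sigma$ is new even for Gaussian data. For eigenvalues, Chen and Lyu [CL26] prove the Tracy–Widom law under concentration of quadratic forms.

**Wigner matrices and generalizations.** Cipolloni, Erdős and Schröder proved ETH and multi-resolvent laws for Wigner matrices [CES21, CES22a, CES22b]. The edge is treated in [CEH23], and deformed and Wigner-type matrices in [CEHK23, ER24]. From these works we take the use of (1.2), the centering of observables, and the idea of closing the estimates at two resolvents. As we recall it, [EHR26] finds the bulk rate at regular edges, and a slower rate at cusps, for correlated Hermitian matrices. We do not use that result.

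**Characteristics.** Adding rank-one terms one at a time and following characteristics goes back to [MP67]. Characteristics of matrix Brownian motion are used for local laws in [SW19, CEH23, ER24], among others. Encoding resolvent products in a block triangular matrix is a standard device of operator-valued free probability. The positivity argument in Lemma 4.1 follows the idea of [HRS07].

### 1.6. Notation

Constants $c,C>0$ depend only on fixed parameters. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. We put $\operatorname{Im}B=(B-B^*)/2i$ and
$$\langle B\rangle=N^{-1}\operatorname{Tr}\Sigma B.$$
We write $\xi\prec\gamma$ or $\xi=O_\prec(\gamma)$ if $\mathbb P[|\xi|>N^\varepsilon\gamma]\le C(\varepsilon,D)N^{-D}$ for all $\varepsilon,D>0$, uniformly in all deterministic parameters. Between positive semidefinite matrices, $\prec$ has the same meaning in the semidefinite order $\preceq$.

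## 2. Main results

### 2.1. Assumptions

The following hypotheses are in force throughout. They are Assumptions 1 and 2 of [FMPW26], with $\Sigma$ normalized and complex data allowed.

**Assumption 1.** We have $c\le n/N\le C$, $\|\Sigma\|\le1$ and $\operatorname{Tr}\Sigma\ge cN$.

**Assumption 2.** The vectors $g_a$ are independent, with $\mathbb Eg_a=0$, $\mathbb Eg_ag_a^*=\Sigma$, and $\mathbb E\|g_a\|^p\le n^{C_p}$ for every $p$. Each satisfies (1.1), uniformly in $a$ and in the deterministic matrix $A$.

### 2.2. The deformed Marchenko–Pastur law and regular energies

For $z\in\mathbb C^+$, let $m(z)\in\mathbb C^+$ be the unique solution of
$$z=z_0(m):=-\frac1m+\frac1N\operatorname{Tr}\Sigma(1+m\Sigma)^{-1},\tag{2.1}$$
and set $m(\bar z)=\overline{m(z)}$. The function $m$ is the Stieltjes transform of a probability measure on $[0,C]$, and it extends continuously from $\mathbb C^+$ to $\mathbb R\setminus\{0\}$ [SC95]. On $(0,\infty)$ this measure has density $\rho_0=\pi^{-1}\operatorname{Im}m$. Let $\mathcal S$ be the support of $\rho_0$. Define
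$$s(z)=-zm(z),\qquad M(z)=(s(z)\Sigma-z)^{-1},\qquad \eta=|\operatorname{Im}z|,\qquad\rho=|\operatorname{Im}s(z)|.$$
Then (2.1) reads $s=(1+\langle M\rangle)^{-1}$. The covariance profile of an eigenvector will be
$$\Gamma(z)=\frac{\Sigma\,|1+m(z)\Sigma|^{-2}}{\operatorname{Tr}\Sigma\,|1+m(z)\Sigma|^{-2}}.$$

**Definition 2.1.** Fix $\delta,\tau\in(0,1)$. Let $\mathbf B$ be the set of $z$ with
$$\delta\le|z|\le\delta^{-1},\qquad\delta\le|m(z)|\le\delta^{-1},\qquad\|(1+m(z)\Sigma)^{-1}\|\le\delta^{-1},$$
and let $\mathbf D=\{z\in\mathbf B:N\eta\rho\ge N^\tau\}$.

An energy $E>0$ is *admissible* if $\mathbf B$ contains every $z$ with $|z-E|\le\delta$. It is *regular* if in addition $E\in\mathcal S$ and
$$|\operatorname{Re}m(x)-\operatorname{Re}m(E)|+\big||m(x)|^2-|m(E)|^2\big|\le\delta^{-1}|x-E|\tag{2.2}$$
for all $x\in\mathcal S$ with $|x-E|\le\delta$.

On $\mathbf B$ we have $\rho\asymp|\operatorname{Im}m|$. So $N\eta\rho$ measures the number of eigenvalues seen by $R(z)$, and $\mathbf D$ reaches the optimal scale. The usual regularity conditions imply ours.

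**Lemma 2.2.** *Fix $c_0>0$. For sufficiently small $\delta$, the following energies are regular.*

*(a) Every $E\ge c_0$ such that $\rho_0\ge c_0$ on $[E-c_0,E+c_0]$.*

*(b) Every $E\in\mathcal S$ within distance $\delta$ of an edge $x_*$ that is regular in the sense of [KY17]. This means that $x_*\ge c_0$, that all other edges and cusps are at distance at least $c_0$, and that $|m(x_*)+\sigma^{-1}|\ge c_0$ for each nonzero eigenvalue $\sigma$ of $\Sigma$.*

### 2.3. Local laws for products of resolvents

For $z_1,\dots,z_k\in\mathbf D$, write $s_j,M_j,\eta_j,\rho_j$ for the corresponding quantities, and put $\ell=\min_jN\eta_j\rho_j$. Let $Z$ be the $k\times k$ block matrix with $Z_{jj}=z_jI$, $Z_{j,j+1}=A_j$, and all other blocks zero. The $(1,k)$ block of $(I_k\otimes K-Z)^{-1}$ is $R(z_1)A_1\cdots A_{k-1}R(z_k)$.

By Lemma 4.1 there is a unique upper triangular $k\times k$ matrix $S$ with diagonal $(s_j)$ such that
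$$S=(I_k+\langle\mathbf M\rangle)^{-1},\qquad\mathbf M=(S\otimes\Sigma-Z)^{-1},\tag{2.3}$$
where $\langle\cdot\rangle$ acts on each block. Denote the $(1,k)$ block of $\mathbf M$ by $M(z_1,A_1,\dots,z_k)$. For $k=2$,
$$M(z_1,A,z_2)=M_1(A+\phi\Sigma)M_2,\qquad\phi=\frac{s_1s_2\langle M_1AM_2\rangle}{1-b},\qquad b=s_1s_2\langle M_1\Sigma M_2\rangle.\tag{2.4}$$

**Theorem 2.3 (Multi-resolvent local laws).** *Fix $k\ge1$. Let $z_1,\dots,z_k\in\mathbf D$, let $A_1,\dots,A_k$ be deterministic with $\|A_j\|\le1$, and let $u,v$ be deterministic unit vectors. Set*
$$\mathcal E=R(z_1)A_1\cdots A_{k-1}R(z_k)-M(z_1,A_1,\dots,z_k).$$
*Then*
$$\frac1N|\operatorname{Tr}\mathcal EA_k|\prec\frac1{N\eta_1\cdots\eta_k},\qquad|u^*\mathcal Ev|\prec\frac1{\eta_1\cdots\eta_k}\sqrt{\frac{\eta_1\rho_1\eta_k\rho_k}{\ell}}.$$

In the bulk, with all $\eta_j=\eta$, these errors are $(N\eta^k)^{-1}$ and $N^{-1/2}\eta^{1/2-k}$. They match the optimal errors for Wigner matrices with general observables [CES22a].

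The errors improve for centered observables. For $z_1,z_2\in\mathbb C^+$ and a function $f(\zeta_1,\zeta_2)$, write
$$\operatorname{Alt}f=-\tfrac14\big[f(z_1,z_2)-f(\bar z_1,z_2)-f(z_1,\bar z_2)+f(\bar z_1,\bar z_2)\big].$$
Applied to an expression bilinear in two resolvents, this replaces each by its imaginary part.

**Theorem 2.4 (Local laws in Frobenius norm).** *Let $z_j=E_j+i\eta_j\in\mathbf D$ with $E_1,E_2$ regular, and let $A$ be deterministic.*

*(a) We have*
$$|\operatorname{Tr}A(R(z_1)-M(z_1))|\prec\sqrt{\frac{\rho_1}{N\eta_1}}\,\|A\|_F+\frac{|\operatorname{Tr}A\Gamma(E_1)|}{\eta_1}.$$

*(b) Suppose that $A=A^*$, $\operatorname{Tr}A\Gamma(E_1)=0$, $\rho_2\le\rho_1$ and $\eta_1\rho_1\le\eta_2\rho_2$. Then the quantity (1.2) is $O_\prec(\rho_1\rho_2\|A\|_F^2)$. More precisely, it equals*
$$\operatorname{Alt}\operatorname{Tr}[M(\zeta_1,A,\zeta_2)A]+O_\prec\big(\ell^{-1/2}\rho_1\rho_2\|A\|_F^2\big).$$

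Part (a) reduces to the anisotropic law when $A$ has rank one, and to the averaged law when $A=I$.

### 2.4. Eigenstate thermalization

Let $\bar\lambda_i$ be a point of $\mathcal S$ nearest to $\lambda_i$. Given $\varepsilon>0$, let $\mathcal J$ be the set of $i$ for which $\bar\lambda_i$ is regular and $|\lambda_i-\bar\lambda_i|\le N^{-2/3+\varepsilon/4}$. The second condition is automatic if $\lambda_i\in\mathcal S$. For real data it holds with high probability for every eigenvalue near an edge as in Lemma 2.2(b), by [FMPW26, Corollary 2.7(b)].

**Theorem 2.5 (Eigenstate thermalization).** *Fix $\varepsilon\in(0,1)$ and $D>0$. Let $A\in\mathbb C^{n\times n}$, $B\in\mathbb C^{N\times N}$ and $H\in\mathbb C^{n\times N}$ be deterministic. With probability at least $1-CN^{-D}$, the following hold.*

*(a) For all $i,j\in\mathcal J$,*
$$\big|u_i^*Au_j-\delta_{ij}\operatorname{Tr}A\Gamma(\bar\lambda_i)\big|\le N^\varepsilon\frac{\|A\|_F}N.$$

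*(b) For all $i,j$ such that $\lambda_i,\lambda_j$ are admissible,*
$$\Big|v_i^*Bv_j-\delta_{ij}\frac{\operatorname{Tr}B}N\Big|\le N^\varepsilon\frac{\|B\|_F}N,\qquad|u_i^*Hv_j|\le N^\varepsilon\frac{\|H\|_F}N.$$

*(c) For all $i,j$ and all $\eta,\eta'>0$ such that $z=\lambda_i+i\eta$ and $z'=\lambda_j+i\eta'$ lie in $\mathbf D$,*
$$\big|u_i^*Au_j-\delta_{ij}\operatorname{Tr}A\Gamma(z)\big|\le N^\varepsilon\sqrt{\eta\eta'}\,\|A\|_F.$$

Parts (b) and (c) impose no condition on the shape of the density. They apply at admissible cusps and near small gaps.

**Corollary 2.6.** *With probability at least $1-CN^{-D}$, the following hold.*

*(a) (Nonlinear shrinkage) For all $i\in\mathcal J$,*
$$\Big|u_i^*\Sigma u_i-\frac1{\bar\lambda_i|m(\bar\lambda_i)|^2}\Big|\le CN^{-1/2+\varepsilon}.$$

*(b) (Equidistribution) If $B$ is a fixed orthogonal projection of rank $d$ on $\mathbb C^N$, then $\|Bv_i\|^2=\frac dN\big(1+O(N^\varepsilon d^{-1/2})\big)$ whenever $\lambda_i$ is admissible.*

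### 2.5. Examples

Assumption 2 is known in each of the following cases, so the theorems apply whenever $\Sigma$ satisfies Assumption 1.

- Separable vectors with bounded moments, and the random features models and nonlinear Gaussian tilts of [FMPW26, Section 2.5].
- Linear images $\Sigma^{1/2}w$ of arbitrary isotropic log-concave vectors $w$ [BX22, Lemma 3.3].
- Centered $O(1)$-Lipschitz images of a standard Gaussian vector [Ada15]. These include the features of any network of fixed depth with Lipschitz activations and weight matrices of bounded norm.

### 2.6. Sharpness and limitations

For Gaussian data with $\Sigma=I$, the eigenvectors are Haar distributed. Then $\mathbb E|u_1^*Au_2|^2\asymp\|A\|_F^2/N^2$ for every traceless real symmetric $A$. So the rate in Theorem 2.5(a) is optimal up to $N^\varepsilon$, and the same example applies to part (b).

We do not claim that part (c) is sharp, and we do not identify the limiting distribution of the overlaps. The hard edge at zero is excluded.

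### 2.7. Proof ideas

We reveal the samples one at a time, and replace each unrevealed term $g_ag_a^*$ by $s(z)\Sigma$. The resulting resolvents interpolate between $M(z)$ and $R(z)$. By (2.1), the leading term of each conditional increment cancels. The increments are linear and quadratic forms in one fresh sample, which (1.1) controls. Running this process with the block matrix $Z$ in place of $z$ gives Theorem 2.3.

For ETH we follow the positive quantity (1.2). Its martingale part is small compared with the quantity itself. Its drift involves just one further scalar, $\langle R(z_1)AR(z_2)\rangle$, whose fluctuations are in turn controlled by (1.2). These two estimates close.

At an edge, however, the drift is too large. We correct this by moving the observable along $A+\chi(1-a/N)\Sigma$, which completes a square in the drift. Condition (2.2) lets us choose a single real $\chi$ that makes the square small for all four terms of $\operatorname{Alt}$.

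## 3. Martingale lemmas

We work in $\mathbb C^n\oplus\mathbb C^N$, extending vectors and matrices on $\mathbb C^n$ by zero. Let $P$ be the projection onto $\mathbb C^n$, and let $e_1,\dots,e_N$ be the standard basis of the second summand. Put $x_a=g_a/\sqrt N$ and $t_a=a/N$, and let $\mathcal F_a$ be generated by $g_1,\dots,g_a$.

Fix $z_1,\dots,z_k\in\mathbf D$ and a solution $(Z,S)$ of (2.3). For $0\le a\le N$, define $\mathcal G_a$ by
$$\mathcal G_a^{-1}=-Z+\sum_{r\le a}I_k\otimes(x_re_r^*+e_rx_r^*-e_re_r^*)+\sum_{r>a}\Big(\frac{S\otimes\Sigma}N-S^{-1}\otimes e_re_r^*\Big).$$
By the Schur complement formula, its compression to $\mathbb C^k\otimes\mathbb C^n$ is
$$R_a=\Big(I_k\otimes\sum_{r\le a}x_rx_r^*+(1-t_a)S\otimes\Sigma-Z\Big)^{-1}.$$
Thus $R_0=\mathbf M$ and $R_N=(I_k\otimes K-Z)^{-1}$. These matrices are block upper triangular, with blocks $\mathcal G_a^{ij}$ and $R_a^{ij}$. The block $\mathcal G_a^{jj}$ is the process for $k=1$ at $z_j$, which we denote by $\mathcal G_a(z_j)$. Note that $\mathcal G_a(\bar z)=\mathcal G_a(z)^*$.

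The control parameters are
$$\omega_j(a)=\frac1{N\eta_j+(N-a)\rho_j},\qquad\psi_j=\sqrt{\rho_j\omega_j},\qquad\omega_{ij}=\sqrt{\omega_i\omega_j},$$
together with $\omega=\max_j\omega_j$ and $\psi=\max_j\psi_j$. They increase with $a$. We omit the argument $a$ when discussing a single step.

**Lemma 3.1.** *Let $T\le N$, and suppose that for $i<j$,*
$$|S_{ij}|\le C\sqrt{\rho_i\rho_j},\qquad\|Z_{ij}\|\le\frac C{N\omega_{ij}(T)}.\tag{3.1}$$
*For $a\le T$, deterministic $B\in\mathbb C^{n\times n}$, and deterministic unit vectors $u,v\in\mathbb C^n$ and $w\in\mathbb C^{n+N}$:*

*(a) $N^{-1}\operatorname{Tr}B(R_a-R_0)^{ij}\prec\omega_{ij}(a)\|B\|$.*

*(b) If $k=1$, then $w^*(\mathcal G_a-\mathcal G_0)w\prec\psi(a)$.*

*(c) $u^*(R_a-R_0)^{ij}v\prec\sqrt{\rho_i\rho_j/\ell}$.*

At $a=N$, part (b) is the known anisotropic law [FMPW26, MM26] on $\mathbf D$. We need it at all intermediate times.

**Lemma 3.2.** *Let $z_1,z_2\in\mathbf D\cap\mathbb C^+$ and $\rho_*=\max(\rho_1,\rho_2)$. Let $A$ be a deterministic Hermitian matrix on $\mathbb C^{n+N}$ with $\|A\|_F\le1$ and $\sum_ae_a^*Ae_a=0$. Let $\chi$ be real with $|\chi|\le CN^{-1/2}\log N$. For $\zeta_j\in\{z_j,\bar z_j\}$, define $b$ and $\phi$ by (2.4) for the triple $(\zeta_1,PAP,\zeta_2)$. Put*
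$$Y=\max_{\zeta_1,\zeta_2}\sqrt{N|1-b|}\;|\phi-\chi|,\qquad\Lambda^2=\rho_1\rho_2+\rho_*Y+Y^2,$$
*and assume that $Y\le C$. Then:*

*(a) $F_N:=\operatorname{Tr}\,\operatorname{Im}\mathcal G_N(z_1)A\operatorname{Im}\mathcal G_N(z_2)A\prec\Lambda^2$.*

*(b) If $A=PAP$, then $F_N=\operatorname{Alt}\operatorname{Tr}[M(\zeta_1,A,\zeta_2)A]+O_\prec(\Lambda^2\ell^{-1/2})$.*

*(c) If $z_1=z_2$, then $\operatorname{Tr}A(\mathcal G_N(z_1)-\mathcal G_0(z_1))\prec\Lambda\ell^{-1/2}$.*

The rest of this section proves these two lemmas.

### 3.1. Preliminaries

Put $\Phi(z)=s\Sigma M=m\Sigma(1+m\Sigma)^{-1}$. Then
$$s=1-N^{-1}\operatorname{Tr}\Phi,\qquad\operatorname{Im}\Phi=(\operatorname{Im}m)\,\Sigma|1+m\Sigma|^{-2},\qquad b(z_1,z_2)=N^{-1}\operatorname{Tr}\Phi(z_1)\Phi(z_2).$$
So $\operatorname{Im}s$ and $\operatorname{Im}z$ have opposite signs, and $|\operatorname{Im}M|=M(\eta+\rho\Sigma)M^*$. Taking imaginary parts in $s=(1+\langle M\rangle)^{-1}$ and using $\Sigma\preceq I$ gives
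$$\rho=|s|^2\langle|\operatorname{Im}M|\rangle\ge(\eta+\rho)\,b(z,\bar z).\tag{3.2}$$
On $\mathbf B$ it follows that $|s|\asymp1$, $\rho\asymp|\operatorname{Im}m|$, $c\eta\le\rho\le C$ and $\|\operatorname{Im}M\|\le C\rho$. By (3.2) and Cauchy–Schwarz,
$$1-|b(z_1,z_2)|\ge c\max_{j=1,2}\eta_j/\rho_j.\tag{3.3}$$
The definitions of the control parameters give
$$\begin{gathered}\omega_j\le\ell^{-1/2}\psi_j\le\ell^{-1}\rho_j,\qquad\omega_j(a)=(1+\psi_j(a)^2)\,\omega_j(a-1),\\ \sum_a\psi(a)^2\le C\log N,\qquad\sum_a\omega(a)^2\le C/\ell.\end{gathered}\tag{3.4}$$

All random variables below have polynomially bounded moments of every order. Hence bounds $\prec$ by deterministic quantities of size at least $N^{-C}$ pass to moments and conditional expectations. For an $\mathcal F_a$-measurable $\nu_a$ and such a quantity $\gamma_a$, we write
$$\nu_a=O_{\rm m}(\gamma_a)\quad\text{if}\quad\nu_a\prec\gamma_a\ \text{ and }\ \mathbb E[\nu_a\mid\mathcal F_{a-1}]\prec\psi(a)\gamma_a.$$
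In particular, a term $O_\prec(\psi\gamma)$ is $O_{\rm m}(\gamma)$. If $\nu_r=O_{\rm m}(\gamma_r)$ for all $r$, then
$$\sum_{r\le a}\nu_r\prec\Big(\sum_{r\le a}\gamma_r^2\Big)^{1/2}.\tag{3.5}$$
Indeed, Burkholder's inequality bounds the martingale part. Cauchy–Schwarz and (3.4) bound the sum of the conditional means.

When a stopping time $\mathsf T$ is used, all estimates for step $a$ are multiplied by the indicator of $\{a\le\mathsf T\}\in\mathcal F_{a-1}$.

### 3.2. The one-step expansion

Fix a step $a\ge1$ and write $x=x_a$, $e=e_a$. Define the $\mathcal F_{a-1}$-measurable matrix $\mathcal G'$ by
$$(\mathcal G')^{-1}=\mathcal G_{a-1}^{-1}-N^{-1}S\otimes\Sigma,$$
and let $R'$ be its compression. Put $\mathbf x=I_k\otimes x$, $\mathbf e=I_k\otimes e$ and $\hat S=(I_k+\mathbf x^*R'\mathbf x)^{-1}$. The resolvent identity and the Schur complement formula give
$$\begin{aligned}V&:=\mathcal G'-\mathcal G_{a-1}=N^{-1}\mathcal G'(S\otimes\Sigma)\mathcal G_{a-1},\\ U&:=\mathcal G_a-\mathcal G'=\mathbf eS\mathbf e^*-(\mathcal G'\mathbf x-\mathbf e)\hat S(\mathbf x^*\mathcal G'-\mathbf e^*).\end{aligned}\tag{3.6}$$

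**Lemma 3.3 (Ward inequalities).** *Let $k=1$, let $\mathcal G$ be $\mathcal G_{a-1}$, $\mathcal G'$ or the adjoint of either, and put $W=|\operatorname{Im}\mathcal G|+\rho I$. Then:*

*(a) $\mathcal G^*\Sigma\mathcal G\preceq N\omega|\operatorname{Im}\mathcal G|$.*

*(b) $|\operatorname{Im}\mathcal G'|\preceq(1+C\omega)|\operatorname{Im}\mathcal G_{a-1}|$.*

*(c) $\mathcal G^*P\mathcal G\prec\mathcal G^*\Sigma\mathcal G+I\preceq CN\omega W$, and $\|P\mathcal GP\|\prec N\omega$.*

*Proof.* The matrix $\operatorname{Im}\mathcal G^{-1}$ is semidefinite, and its absolute value is at least $\eta P+(1-t_a)\rho\Sigma\succeq\Sigma/(N\omega)$. This gives (a).

For (b), fix $w$ and put $p=w^*|\operatorname{Im}\mathcal G'|w$ and $p_0=w^*|\operatorname{Im}\mathcal G_{a-1}|w$. By (3.6) and (a), $|p-p_0|\le C\omega\sqrt{pp_0}$, which implies the claim.

For (c), let $\Sigma_1=\Sigma+N^{-1/4}I$. By (1.1), $\|\Sigma_1^{-1/2}x_r\|^2\le C$ for all $r$ with high probability. We use the matrix Chernoff bound [Tro12]: for independent $n\times n$ matrices $0\preceq Y_r\preceq CI$ with $\sum\mathbb EY_r\preceq I$,
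$$\mathbb P\Big[\big\|\textstyle\sum Y_r\big\|\ge t\Big]\le n(e/t)^{t/C}\qquad(t\ge e).$$
Applied to the truncations of $\Sigma_1^{-1/2}x_rx_r^*\Sigma_1^{-1/2}$, it gives $K\prec\Sigma_1$.

Now let $w\in\mathbb C^{n+N}$ and $u=P\mathcal Gw$. With $z$ the spectral parameter of $\mathcal G$, the vector $u$ solves $(K'+\theta s\Sigma-z)u=w'$, where $0\preceq K'\preceq K$, $0\le\theta\le1$ and $\|w'\|\le(1+\|X\|)\|w\|$. Taking the inner product with $u$ gives, simultaneously for all $w$,
$$\delta\|u\|^2\prec u^*\Sigma u+N^{-1/4}\|u\|^2+\|u\|\|w\|.$$
This proves the first inequality in (c). The second follows from (a) and $N\omega\rho\ge c$. Compressing by $P$ yields $\|P\mathcal GP\|^2\prec N\omega(\|P\mathcal GP\|+\rho)$, which gives the norm bound. ∎

Let $\Theta_a=\langle R_a\rangle-\langle R_0\rangle$. This is an upper triangular $k\times k$ matrix.

**Lemma 3.4.** *Assume (3.1), let $a\le T$, and work on an event in $\mathcal F_{a-1}$ on which $\Theta_{a-1}^{pq}\prec\ell^{1/4}\omega_{pq}$ for all $p,q$. Then $\hat S-S\prec\psi$, and for $R\in\{R_{a-1},R'\}$,*
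$$\|R^{pq}\|\prec N\omega_{pq},\qquad\|R^{pq}\|_F\prec N\min(\sqrt{\rho_p\omega_q},\sqrt{\rho_q\omega_p})\le N\psi.\tag{3.7}$$
*Fix $i,j$ and an $\mathcal F_{a-1}$-measurable matrix $B$ on $\mathbb C^{n+N}$. Put*
$$Q_{pq}=\langle\mathcal G'^{qj}B\mathcal G'^{ip}\rangle+\delta_{ip}\delta_{qj}\,e^*Be.$$
*Suppose that $\alpha,\beta$ are deterministic and that, for all $p,q$, we have $Q_{pq}\prec\alpha$ and*
$$N^{-1}\|P\mathcal G'^{qj}B\mathcal G'^{ip}P\|_F+N^{-1/2}\|P\mathcal G'^{qj}Be\|+N^{-1/2}\|e^*B\mathcal G'^{ip}P\|\prec\beta.$$
*Then*
$$\operatorname{Tr}B(\mathcal G_a-\mathcal G_{a-1})^{ij}=\sum_{p,q}(S\Theta_{a-1}S)_{pq}Q_{pq}+O_{\rm m}(\psi\alpha+\beta).\tag{3.8}$$

*Proof.* The hypothesis on $\Theta_{a-1}$, together with (3.2) and Lemma 3.3(b), gives $\langle W\rangle\prec\rho_p$ for the $p$th diagonal block. Two applications of Lemma 3.3(c) then give
$$\|R^{pp}\|_F^2\prec N\langle R^{pp}R^{pp*}\rangle+n\prec N^2\rho_p\omega_p.$$
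By (3.1), the off-diagonal $(p,q)$ block of $R^{-1}$ has norm at most $C/(N\omega_{pq})$. Expanding the triangular inverse, we obtain
$$R^{pq}=R^{pp}C_1=C_2R^{qq},\qquad\|C_1\|\prec\sqrt{\omega_q/\omega_p},\quad\|C_2\|\prec\sqrt{\omega_p/\omega_q}.\tag{3.9}$$
This proves (3.7).

By (3.6) and (3.7), $\langle R'\rangle-\langle R_{a-1}\rangle\prec\psi^2$. Hence (1.1) gives $\hat S^{-1}-S^{-1}=\Theta_{a-1}+O_{\rm m}(\psi)$. Since $\Theta_{a-1}\prec\psi$, inversion yields
$$\hat S=S-S\Theta_{a-1}S+O_{\rm m}(\psi).$$

Next put $\hat Q_{pq}=(x^*\mathcal G'^{qj}-\delta_{qj}e^*)B(\mathcal G'^{ip}x-\delta_{ip}e)$. Its conditional mean is $Q_{pq}$. Moreover $\hat Q_{pq}-Q_{pq}\prec\beta$, by (1.1) and its consequence $u^*g_a\prec\|u\|$.

In the formula for $V$, substitute $\mathcal G_{a-1}=\mathcal G'-N^{-1}\mathcal G_{a-1}(S\otimes\Sigma)\mathcal G'$. The second term contributes $O_\prec(\psi\beta)$ to $\operatorname{Tr}BV^{ij}$, by (3.7). So (3.6) gives
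$$\operatorname{Tr}B(U+V)^{ij}=\sum_{p,q}\big(S_{pq}Q_{pq}-\hat S_{pq}\hat Q_{pq}\big)+O_\prec(\psi\beta).$$
Inserting the expansions of $\hat S$ and $\hat Q$ proves (3.8). ∎

### 3.3. Proof of Lemma 3.1

**(a)** Let $\mathsf T$ be the first time at which $|\Theta_a^{pq}|>\ell^{1/4}\omega_{pq}(a)$ for some $p,q$, or $T$ if there is no such time. Take $B=PBP$ with $\|B\|\le1/N$. By (3.7),
$$Q_{pq}\prec\sqrt{\rho_p\rho_q}\,\omega_{ij}.$$
Using the operator norm on one resolvent and the Frobenius norm on the other, we may take $\beta=\psi\omega_{ij}$. The error in (3.8) is therefore $O_{\rm m}(\psi\omega_{ij})$, and by (3.5) its sum up to time $a$ is $O_\prec(\omega_{ij}(a))$.

By triangularity, the drift in (3.8) contains only entries $\Theta^{pq}_{a-1}$ with $i\le p\le q\le j$. Since $\sqrt{\rho_r}\,(|S_{rp}|+|S_{pr}|)\le C\sqrt{\rho_p}$, the coefficient of such an entry is $O_\prec(\sqrt{\rho_p\rho_q}\,\omega_{ij})$. If $\Theta^{pq}\prec\omega_{pq}$, this entry contributes $O_\prec(\psi^2\omega_{ij})$ per step, and $O_\prec(\omega_{ij}(a))$ in total.

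We now prove that $\Theta_a^{ij}\prec\omega_{ij}(a)$ for $a\le\mathsf T$, by induction on $j-i$. With $B=\Sigma/N$, the preceding estimates give
$$\Theta_a^{ij}=\sum_{r\le a}h_r\Theta_{r-1}^{ij}+\mathcal N_a,\qquad\mathcal N_a\prec\omega_{ij}(a),$$
where $h_a=N^{-1}s_is_j\langle R'^{jj}\Sigma R'^{ii}\rangle$. By (3.2), Lemma 3.3(b) and the definition of $\mathsf T$,
$$|s_p|^2\langle|\operatorname{Im}R'^{pp}|\rangle\le(1+C\ell^{-3/4})\rho_p.$$
Cauchy–Schwarz and Lemma 3.3(a) then give $|h_a|\le(1+C\ell^{-3/4})\psi_i\psi_j$. By (3.4),
$$1+\psi_i\psi_j\le\sqrt{(1+\psi_i^2)(1+\psi_j^2)}=\frac{\omega_{ij}(a)}{\omega_{ij}(a-1)}.$$
Consequently $\mathcal D_a=|\Theta_a^{ij}-\mathcal N_a|/\omega_{ij}(a)$ satisfies
$$\mathcal D_a\le(1+C\ell^{-3/4}\psi^2)\mathcal D_{a-1}+O_\prec(\psi^2),\qquad\mathcal D_0=0.$$
Since $\sum\psi^2\le C\log N$, we get $\mathcal D_a\prec1$, which completes the induction.

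This improves the bound defining $\mathsf T$, so $\mathsf T=T$ with high probability. The first two paragraphs now prove (a) for every $B$. From here on, Lemma 3.4 applies without stopping, with $\Theta^{pq}\prec\omega_{pq}$.

**(b)** Stop when $|w^*(\mathcal G_a-\mathcal G_0)w|$ first exceeds $\rho$. Before then $w^*Ww\le C\rho$, so Lemma 3.3 gives $\|P\mathcal G'w\|+\|w^*\mathcal G'P\|\prec\sqrt N\psi$. For $B=ww^*$ we may take
$$\alpha=\psi^2+|e_a^*w|^2,\qquad\beta=\psi^2+\psi|e_a^*w|.$$
The drift in (3.8) sums to $O_\prec(\omega(a))$, and the error sums to $O_\prec(\psi(a))$. Since $\psi\le\ell^{-1/2}\rho$, with high probability the process is never stopped.

**(c)** By (b), Lemma 3.3 and (3.9), $\|u^*R'^{ip}\|\prec\sqrt{N\rho_i\omega_p}$ and $\|R'^{qj}v\|\prec\sqrt{N\rho_j\omega_q}$. For $B=vu^*$ we may thus take $\alpha=\beta=\sqrt{\rho_i\rho_j}\,\omega$. Sum (3.8), using $\sum\omega^2\le C/\ell$. ∎

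### 3.4. Proof of Lemma 3.2

In this proof, a single superscript $j\in\{1,2\}$ denotes the $k=1$ process at $\zeta_j\in\{z_j,\bar z_j\}$. Likewise $s_j$, $\hat s_j$ and $M_j$ are evaluated at $\zeta_j$. The norm $\|\cdot\|_2$ of a sequence is its $\ell^2$ norm in $a$.

**Step 1: The propagator.** By (3.3), $|1-t_ab|\ge c(1-t_a+\eta_j/\rho_j)$ for both $j$. Also $|1-t_rb|\le|1-t_ab|+|t_a-t_r|$ and $1-t_a\le|1-t_ab|$. Hence, for $r\le a$,
$$\frac1{N|1-t_ab|}\le C\psi_1\psi_2,\qquad\frac{|1-t_rb|}{|1-t_ab|}\le C\frac{\omega_{12}(a)}{\omega_{12}(r)},\qquad|1-b|+1-t_a\le3|1-t_ab|.\tag{3.10}$$

Apply Lemma 3.1(a) with $k=2$, $T=a$ and $Z_{12}=\theta(1-b)\Sigma$, where $\theta^{-1}=N\omega_{12}(a)|1-t_ab|$. Solving (2.3) gives $S_{12}=-\theta b$, so (3.1) follows from (3.10). The off-diagonal block is $R_a^{12}=\theta(1-t_ab)R_a^1\Sigma R_a^2$. We conclude that
$$\frac{s_1s_2}N\langle R_a^1\Sigma R_a^2\rangle=\frac b{N(1-t_ab)}+O_\prec(\omega_{12}^2).\tag{3.11}$$

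**Step 2: The moving observable.** Put $d_a=e_a^*Ae_a$. These numbers lie in $[-1,1]$ and sum to zero. Relabel the samples so that every partial sum lies in $[-1,1]$; at each stage it suffices to choose a term whose sign is opposite to the current sum. Define
$$\kappa=\operatorname{Re}s_1\operatorname{Re}s_2,\qquad\vartheta=s_1s_2-\kappa,\qquad\chi_a=\chi+\kappa d_a,\qquad A_a=A+\frac1N\sum_{r>a}\chi_r\Sigma.$$
Then $|\vartheta|\le C\rho_*$. The matrix $A_a$ is Hermitian and does not depend on the choice of $\zeta_1,\zeta_2$. It satisfies $A_0=A+\chi\Sigma$, $A_N=A$ and $\|A_a\|_F\prec1$. We follow
$$F_a=\operatorname{Tr}\,\operatorname{Im}\mathcal G_a(z_1)A_a\operatorname{Im}\mathcal G_a(z_2)A_a\ge0,\qquad y_a=s_1s_2\langle\mathcal G_a^1A_a\mathcal G_a^2\rangle-\chi.$$
Initially $F_0\prec\rho_1\rho_2$ and $y_0=(1-b)(\phi-\chi)$. Put $y_a^\star=y_0/(1-t_ab)$. By (3.10), $\|y^\star\|_2\le CY$.

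Let $L=N^\xi$ for a fixed $\xi\in(0,\tau/4)$. Let $\mathsf T$ be the first time at which
$$F_a>L\Lambda^2\qquad\text{or}\qquad\max_{\zeta_1,\zeta_2}|y_a-y_a^\star|>L\Lambda\omega_{12}(a),$$
or $N$ if there is no such time. Set
$$f_a=N^{-1/2}+|\chi|+\|Ae_a\|,\qquad\upsilon_a=\max_{\zeta_1,\zeta_2}|y^\star_{a-1}|+L\Lambda\omega_{12}(a).$$
We have $\psi_1\psi_2\le\Lambda\omega_{12}$ and $\omega_{12}\le\Lambda/\ell$, and also
$$\begin{gathered}\|f\|_2\prec1,\qquad\|\omega_{12}\|_2\prec\ell^{-1/2},\qquad\rho_*\|\omega_{12}\|_2\prec\Lambda\ell^{-1/2},\\ \|\upsilon\|_2\prec\Lambda\le C,\qquad\rho_*\|\upsilon\|_2\prec\Lambda^2.\end{gathered}\tag{3.12}$$
To check the third bound, suppose that $\rho_*=\rho_1$. Then $\rho_1^2\sum\omega_1\omega_2\le\rho_1\omega_2(N)\sum\psi_1^2\prec\rho_1\rho_2/\ell$. The last two bounds follow from the second and third.

**Step 3: Bounds for a step $a\le\mathsf T$.** Let $\mathcal G^j$ stand for $\mathcal G^j_{a-1}$ or $\mathcal G'^j$, and let $W_j$ be the corresponding matrix in Lemma 3.3. By Lemma 3.1(b), $\operatorname{Tr}W_jB\prec\rho_j\operatorname{Tr}B$ for every deterministic $B\succeq0$. Together with $F_{a-1}\le L\Lambda^2$ and Lemma 3.3(b), this gives $\|W_1^{1/2}A_{a-1}W_2^{1/2}\|_F\prec L^{1/2}\Lambda$. Replacing $A_{a-1}$ by $A_a$ changes this norm by at most $|\chi_a|\sqrt{\langle W_1\rangle\langle W_2\rangle}\prec\Lambda$. Hence, by Lemma 3.3(c),
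$$\begin{gathered}\operatorname{Tr}W_1A_aW_2A_a\prec L\Lambda^2,\qquad N^{-1}\|P\mathcal G^1A_a\mathcal G^2P\|_F\prec L^{1/2}\Lambda\omega_{12},\\ N^{-1/2}\big(\|P\mathcal G^jAe\|+\|e^*A\mathcal G^jP\|\big)\prec\psi_jf_a.\end{gathered}\tag{3.13}$$
Note that $A_ae=Ae$. Introduce
$$q=\langle\mathcal G_{a-1}^1A_a\mathcal G_{a-1}^2\rangle,\qquad\hat q=x^*\mathcal G'^1A_a\mathcal G'^2x,\qquad\hat y=s_1s_2\hat q-\chi,$$
$$h=N^{-1}\langle R_{a-1}^1\Sigma R_{a-1}^2\rangle,\qquad\hat h=N^{-1}x^*R'^2\Sigma R'^1x,$$
$$l_1=x^*\mathcal G'^1Ae,\qquad l_2=e^*A\mathcal G'^2x.$$
By (3.6), (3.7) and (3.13), the conditional means of $\hat q$ and $\hat h$ differ from $q$ and $h$ by $O_\prec(\psi L^{1/2}\Lambda\omega_{12})$ and $O_\prec(\omega\psi_1\psi_2)$, respectively. So (1.1) yields
$$\hat q=q+O_{\rm m}(L^{1/2}\Lambda\omega_{12}),\qquad\hat h=h+O_{\rm m}(\psi_1\psi_2),\qquad h\prec\psi_1\psi_2,\qquad l_j\prec\psi_jf_a.\tag{3.14}$$
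Also $\hat s_j-s_j\prec\psi_j$. Since $y_{a-1}=s_1s_2(q+\chi_ah)-\chi$, we obtain
$$\hat y-y_{a-1}\prec L^{1/2}\Lambda\omega_{12},\qquad\hat y-y^\star_{a-1}\prec L\Lambda\omega_{12},\qquad\hat y\prec\upsilon_a.\tag{3.15}$$
We expand increments using
$$\mathcal G_a^1A_a\mathcal G_a^2-\mathcal G_{a-1}^1A_a\mathcal G_{a-1}^2=\Delta^1A_a\mathcal G'^2+\mathcal G'^1A_a\Delta^2+U^1A_aU^2-V^1A_aV^2,\tag{3.16}$$
where $\Delta^j=\mathcal G_a^j-\mathcal G_{a-1}^j$.

**Step 4: The increment of $y_a$.** Apply $\langle\cdot\rangle$ to (3.16). Set $\gamma_a=L^{1/2}\psi+f_a+\upsilon_a$, so that $\|\gamma\|_2\prec L^{1/2}$.

For the first term, use Lemma 3.4 with $B=N^{-1}A_a\mathcal G'^2\Sigma$. Here $Be=0$, and by (3.7) and (3.13) we may take
$$\alpha=L^{1/2}\Lambda\omega_{12}\psi_1,\qquad\beta=L^{1/2}\Lambda\omega_{12}\omega_1+f_a\psi_2\omega_1.$$
Including its drift $O_\prec(\omega_1\alpha)$, this term is $O_{\rm m}(\Lambda\omega_{12}\gamma_a)$. The second term is symmetric. The fourth is $O_\prec(\psi_1\psi_2L^{1/2}\Lambda\omega_{12})$, and so is also $O_{\rm m}(\Lambda\omega_{12}\gamma_a)$.

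Since $\Sigma e=0$, the third term equals $\hat s_1\hat s_2(\hat q+d_a-l_1-l_2)\hat h$. Here
$$\hat s_1\hat s_2(\hat q+d_a-l_1-l_2)=y_{a-1}+\chi_a+\vartheta d_a+O_\prec\big(\psi(f_a+\upsilon_a)+L^{1/2}\Lambda\omega_{12}\big).$$
By (3.14), the third term is therefore $(y_{a-1}+\chi_a+\vartheta d_a)h+O_{\rm m}(\Lambda\omega_{12}\gamma_a)$.

The change from $A_{a-1}$ to $A_a$ cancels $\chi_ah$. We then apply (3.11) at time $a-1$; replacing $t_{a-1}$ by $t_a$ there costs $O(\psi_1^2\psi_2^2)$. This gives
$$y_a-y_{a-1}=\frac{b\,(y_{a-1}+\vartheta d_a)}{N(1-t_ab)}+\nu_a,\qquad\nu_a=O_{\rm m}(\Lambda\omega_{12}\gamma_a)+O_\prec\big(\omega_{12}^2(\upsilon_a+\rho_*f_a)\big).$$
After multiplication by $1-t_ab$ the recursion telescopes:
$$y_a-y_a^\star=\frac{b\vartheta}{N(1-t_ab)}\sum_{r\le a}d_r+\sum_{r\le a}\frac{1-t_rb}{1-t_ab}\,\nu_r.$$
By our ordering of the samples, together with (3.5), (3.10) and (3.12),
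$$y_a-y_a^\star\prec L^{1/2}\Lambda\omega_{12}(a)\qquad(a\le\mathsf T).\tag{3.17}$$

**Step 5: The increment of $F_a$.** Multiply (3.16) by $A_a$ and apply $\operatorname{Alt}\operatorname{Tr}$. The first term becomes the imaginary part of $\operatorname{Tr}B\Delta^1$ at $\zeta_1=z_1$, where $B=A_a\operatorname{Im}\mathcal G'(z_2)A_a\succeq0$. We have $\operatorname{Tr}W_1B\prec L\Lambda^2$ and $e^*Be\prec\rho_2f_a^2$. By Cauchy–Schwarz and Lemma 3.3(c), we may take
$$\alpha=L\Lambda^2\omega_1+\rho_2f_a^2,\qquad\beta=L\Lambda^2\omega_1+L^{1/2}\Lambda\sqrt{\omega_1\rho_2}\,f_a.$$
By (3.4), this term is
$$O_\prec\big(L\Lambda^2(\omega_1^2+\ell^{-1}f_a^2)\big)+O_{\rm m}\big(L\Lambda^2(\omega_1+\ell^{-1/2}f_a)\big).$$
Its sum over $a$ is $O_\prec(L\Lambda^2\ell^{-1/2})$, and the second term is symmetric.

Define $\tilde q,\hat{\tilde q},\hat{\tilde y}$ like $q,\hat q,\hat y$, with the two resolvents exchanged. Put $\tilde l_1=e^*A\mathcal G'^1x$ and $\tilde l_2=x^*\mathcal G'^2Ae$. These are the complex conjugates of the original quantities at $(\bar\zeta_1,\bar\zeta_2)$, so they satisfy (3.14) and (3.15). The value $y^\star_{a-1}$ is the same, because $M_1,M_2,\Sigma$ commute. The rest of $F_a-F_{a-1}$ is
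$$\operatorname{Alt}\Big[\operatorname{Tr}U^1A_aU^2A_a-\chi_a(q+\tilde q)-\chi_a^2h-\operatorname{Tr}V^1A_aV^2A_a\Big].\tag{3.18}$$
The last two terms are $O_\prec(\ell^{-1}\rho_1\rho_2f_a^2+L\Lambda^2\omega_{12}^2)$. By (3.6), the first term equals
$$\begin{aligned}&\hat s_1\hat s_2(\hat q+d_a-l_1-l_2)(\hat{\tilde q}+d_a-\tilde l_1-\tilde l_2)+s_1s_2d_a^2\\&\qquad-\hat s_1s_2(d_a-l_1)(d_a-\tilde l_1)-s_1\hat s_2(d_a-l_2)(d_a-\tilde l_2).\end{aligned}$$
In the second term of (3.18), replace $q+\tilde q$ by $\hat q+\hat{\tilde q}$, at a cost $O_{\rm m}(L^{1/2}\Lambda\omega_{12}f_a)$. Now substitute $\hat q=(\chi+\hat y)/(s_1s_2)$, do the same for $\hat{\tilde q}$, and sort the first two terms by their degree in $(\hat y,\hat{\tilde y})$.

*Degree two.* By (3.15), this part is
$$\frac{(y^\star_{a-1})^2}{s_1s_2}+O_\prec\big(\psi\upsilon_a^2+L\Lambda\omega_{12}\upsilon_a\big).$$

*Degree one.* The coefficient of $\hat y$ is $(\vartheta d_a+O_\prec(\psi f_a))/(s_1s_2)$, and so is that of $\hat{\tilde y}$. This part is therefore
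$$\frac{2\vartheta d_ay^\star_{a-1}}{s_1s_2}+O_\prec\big(\psi f_a\upsilon_a+L\Lambda\rho_*\omega_{12}f_a\big).$$

*Degree zero.* Each monomial has the form $O(f_a^2)\,p_1(\zeta_1)p_2(\zeta_2)$, with a coefficient independent of $\zeta_1,\zeta_2$. Here $p_j$ is a product of factors from $s_j^{\pm1}$, $\hat s_j-s_j$, $l_j/f_a$ and $\tilde l_j/f_a$. Thus $p_j(z_j)-p_j(\bar z_j)\prec\rho_j$. If a factor other than $s_j^{\pm1}$ occurs, this improves to $\psi_j\le\ell^{-1/2}\rho_j$. Since $\operatorname{Alt}$ factorizes on products, this part contributes
$$\operatorname{Alt}\frac{2\vartheta d_a\chi-\chi^2}{s_1s_2}+O_\prec(\ell^{-1/2}\rho_1\rho_2f_a^2),$$
and its main term is $O(\rho_1\rho_2f_a^2)$.

By (3.5), (3.12) and $\psi\le\ell^{-1/2}\rho_*$, every error in this step sums to $O_\prec(L\Lambda^2\ell^{-1/2})$. Hence, for $a\le\mathsf T$,
$$F_a=F_0+\sum_{r\le a}\operatorname{Alt}\frac{(y^\star_{r-1})^2-\chi^2+2\vartheta d_r(y^\star_{r-1}+\chi)}{s_1s_2}+O_\prec(L\Lambda^2\ell^{-1/2}).\tag{3.19}$$

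**Step 6: Conclusion.** The sum in (3.19) is $O_\prec(Y^2+\rho_*Y+\rho_1\rho_2)$, so $F_a\prec\Lambda^2$ for $a\le\mathsf T$. Together with (3.17), this improves both bounds defining $\mathsf T$. Thus $\mathsf T=N$ with high probability, which proves (a).

For (b), all $d_r$ vanish. By (3.10), replacing $(y^\star_{r-1})^2$ by $y^\star_{r-1}y^\star_r$ changes the sum by $O(Y^2/\ell)$. The new sum telescopes:
$$\sum_{r=1}^Ny^\star_{r-1}y^\star_r=N(1-b)(\phi-\chi)^2.$$
Moreover,
$$F_0=\operatorname{Alt}\Big[\operatorname{Tr}M_1AM_2A+\frac N{s_1s_2}\big(2\chi(1-b)\phi+\chi^2b\big)\Big].$$
All terms containing $\chi$ cancel in (3.19). What remains is
$$\operatorname{Alt}\Big[\operatorname{Tr}M_1AM_2A+\frac{N(1-b)\phi^2}{s_1s_2}\Big]=\operatorname{Alt}\operatorname{Tr}[M(\zeta_1,A,\zeta_2)A].$$
Since $\xi$ is arbitrarily small, (b) follows.

For (c), take $\zeta_1=\zeta_2=z_1$. Apply Lemma 3.4 with $B=A_a$, $\alpha=f_a+\upsilon_a$ and $\beta=L^{1/2}\Lambda\omega+\psi f_a$. The increment of $\operatorname{Tr}A_a(\mathcal G_a-\mathcal G_0)$ is
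$$\big(s_1^2(\langle\mathcal G'A_a\mathcal G'\rangle+d_a)-\chi_a\big)\Theta_{a-1}+O_{\rm m}\big(\psi(f_a+\upsilon_a)+L^{1/2}\Lambda\omega\big).$$
The first term is $O_\prec((\upsilon_a+\rho_1f_a)\omega)$. Since $\psi\le\Lambda\ell^{-1/2}$, the increments sum to $O_\prec(L^{1/2}\Lambda\ell^{-1/2})$ by (3.5) and (3.12). Again $\xi$ is arbitrary. ∎

## 4. Proofs of the main results

### 4.1. Proof of the multi-resolvent law (Theorem 2.3)

**Lemma 4.1.** *Equation (2.3) has a unique upper triangular solution with diagonal $(s_j)$. If $\|Z_{j,j+1}\|\le\sqrt{\eta_j\eta_{j+1}}$ for all $j$, then $|S_{ij}|\le2\sqrt{\rho_i\rho_j}$ for $i<j$.*

*Proof.* Consider the map $\mathcal T(S)=(I_k+\langle(S\otimes\Sigma-Z)^{-1}\rangle)^{-1}$ on upper triangular matrices with diagonal $(s_j)$. For $i<j$, the entry $\mathcal T(S)_{ij}$ equals $b(z_i,z_j)S_{ij}$ plus a polynomial in entries closer to the diagonal. Since $|b|<1$, induction on $j-i$ shows that $\mathcal T$ has a unique fixed point, and that its iterates converge to it.

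Let $J=\operatorname{diag}(\operatorname{sign}\operatorname{Im}z_j)$, acting on the block index. The hypothesis gives $\operatorname{Im}(JZ)\succeq0$. Inversion reverses the sign of the imaginary part, and $\langle\cdot\rangle$ preserves it. Hence
$$J\mathcal T(S)=\big(J+\langle(JS\otimes\Sigma-JZ)^{-1}\rangle\big)^{-1}$$
shows that $\mathcal T$ preserves the condition $\operatorname{Im}(JS)\preceq0$. This condition holds for $\operatorname{diag}(s_j)$, and therefore at the fixed point. The matrix $-\operatorname{Im}(JS)$ has diagonal entries $\rho_j$ and off-diagonal entries of modulus $|S_{ij}|/2$. Its $2\times2$ minors give the bound. ∎

To prove Theorem 2.3, take $Z_{j,j+1}=\sqrt{\eta_j\eta_{j+1}}A_j$. By Lemma 4.1, (3.1) holds with $T=N$. Rescaling the $A_j$ amounts to conjugating $Z$, $S$ and $\mathbf M$ by a diagonal matrix. Therefore
$$(R_N-R_0)^{1k}=\frac{\eta_1\cdots\eta_k}{\sqrt{\eta_1\eta_k}}\;\mathcal E.$$
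Parts (a) and (c) of Lemma 3.1 now give the two estimates. ∎

### 4.2. Deterministic bounds

Write $m_j=m(\zeta_j)$. Subtracting two copies of (2.1), and of the definition of $\Phi$, gives
$$\zeta_1-\zeta_2=\frac{(m_1-m_2)(1-b)}{m_1m_2},\qquad\Phi(\zeta_1)-\Phi(\zeta_2)=\frac{(m_1-m_2)\Sigma}{(1+m_1\Sigma)(1+m_2\Sigma)}.\tag{4.1}$$
By (3.2), $N^{-1}\|\Phi\|_F^2\le1$. Hence, for $\zeta_1,\zeta_2\in\mathbf B$,
$$2\operatorname{Re}(1-b)\ge N^{-1}\|\Phi(\zeta_1)-\Phi(\bar\zeta_2)\|_F^2\ge c|m_1-\bar m_2|^2.\tag{4.2}$$

**Lemma 4.2.** *In Lemma 3.2, suppose that $A=PAP$, and write $z_j=E_j+i\eta_j$.*

*(a) If $\operatorname{Tr}A\Gamma(z_1)=0$, then $Y\le C$ for $\chi=0$.*

*(b) Suppose that $E_1,E_2$ are regular, $\operatorname{Tr}A\Gamma(E_1)=0$, $\rho_2\le\rho_1$ and $\eta_1\rho_1\le\eta_2\rho_2$. Then there is a real $\chi$ with $|\chi|\le CN^{-1/2}\log N$ and $Y\le C\rho_2$. In particular, $\Lambda^2\le C\rho_1\rho_2$.*

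*Proof.* (a) The expression
$$(1-b)\phi=\frac{m_1m_2}N\operatorname{Tr}\Big[A\,\frac\Sigma{(1+m_1\Sigma)(1+m_2\Sigma)}\Big]$$
vanishes when $m_2=\bar m_1$. Since the trace norm of $A$ is at most $\sqrt n$, it is $O(N^{-1/2}|m_2-\bar m_1|)$. Now apply (4.2).

(b) On $\mathbb C^+$ we have $\operatorname{Im}\Phi\succeq0$, and $-iy\,\Phi(iy)\to\Sigma$ as $y\to\infty$. So $\Phi$ is the Stieltjes transform of a positive matrix-valued measure $\nu$ of total mass $\Sigma$, diagonal in an eigenbasis of $\Sigma$. The real measure $\nu_A=N^{-1}\operatorname{Tr}A\nu$ has total variation at most $CN^{-1/2}$. By (4.1),
$$\phi=\frac1N\operatorname{Tr}A\,\frac{\Phi(\zeta_1)-\Phi(\zeta_2)}{\zeta_1-\zeta_2}=\int\frac{\nu_A(dx)}{(x-\zeta_1)(x-\zeta_2)},$$
with the case $\zeta_1=\zeta_2$ understood by continuity.

Let $\mathcal U$ be the union of the two intervals $(E_j-\delta,E_j+\delta)$. The function $\Phi$ is bounded near $\mathcal U$, so on $\mathcal U$,
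$$\nu_A(dx)=N^{-1}\operatorname{Tr}\big[A\Sigma|1+m(x)\Sigma|^{-2}\big]\,\rho_0(x)\,dx.$$
The trace vanishes at $x=E_1$. It depends on $x$ only through $\operatorname{Re}m(x)$ and $|m(x)|^2$. Thus (2.2), together with the trivial bound when $|x-E_1|\ge\delta$, gives
$$|\nu_A|(dx)\le CN^{-1/2}|x-E_1|\,\rho_0(x)\,dx\qquad\text{on }\mathcal U.\tag{4.3}$$
Choose
$$\chi=\int\operatorname{Re}\frac1{x-z_1}\,\operatorname{Re}\frac1{x-z_2}\;\nu_A(dx).$$
Since $\rho_0\le C$ on $\mathcal U$, (4.3) implies $|\chi|\le CN^{-1/2}\log N$. Moreover,
$$|\phi-\chi|\le\int\Big(\frac{\eta_1}{|x-z_1|^2|x-z_2|}+\frac{\eta_2}{|x-z_1||x-z_2|^2}\Big)|\nu_A|(dx).$$
We have $\int|x-z_j|^{-2}\rho_0\,dx\le C\rho_j/\eta_j$. By (4.3) and Cauchy–Schwarz, the integral over $\mathcal U$ is at most
$$CN^{-1/2}\Big(\sqrt{\eta_1\rho_1\rho_2/\eta_2}+\rho_2\Big)\le CN^{-1/2}\rho_2.$$
The integral over the complement is at most $CN^{-1/2}(\eta_1+\eta_2)$, and $\eta_1\le\eta_2\le C\rho_2$. Since $|1-b|\le2$, we obtain $Y\le C\rho_2$. ∎

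### 4.3. Proof of the Frobenius-norm laws (Theorem 2.4)

Part (b) follows from Lemmas 3.2(a,b) and 4.2(b), after normalizing $A$.

For (a), we may assume that $A$ is Hermitian. Put $\mathring A=A-(\operatorname{Tr}A\Gamma(E_1))I_n$. Since $\|\Gamma\|_F\le CN^{-1/2}$, we have $\|\mathring A\|_F\le C\|A\|_F$. Lemmas 3.2(c) and 4.2(b), with $z_2=z_1$, bound the contribution of $\mathring A$ by $\rho_1\ell^{-1/2}\|A\|_F$. For the remaining multiple of the identity, Lemma 3.1(a) gives $\operatorname{Tr}(R-M)\prec1/\eta_1$. ∎

### 4.4. Proof of eigenstate thermalization (Theorem 2.5)

Complete $(u_i)$ to an eigenbasis of $K$, and put $w_i=(u_i,X^*u_i)$. For $\lambda_i>0$, this is $(u_i,\sqrt{\lambda_i}v_i)$. For $z\in\mathbb C^+$,
$$\operatorname{Im}\mathcal G_N(z)=\eta\,\mathcal G_NP\mathcal G_N^*=\sum_i\frac\eta{|\lambda_i-z|^2}\,w_iw_i^*.$$
Hence, for the matrix $A$ and the quantity $F_N$ of Lemma 3.2,
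$$|w_i^*Aw_j|^2\le4\eta_1\eta_2F_N\qquad\text{if }\ |\lambda_i-E_1|\le\eta_1,\ \ |\lambda_j-E_2|\le\eta_2.\tag{4.4}$$
By linearity, it suffices to treat Hermitian observables of Frobenius norm at most one. In each part below, we apply Lemma 3.2 simultaneously to all pairs from a deterministic $N^{-10}$-net contained in the relevant set of parameters.

**(c)** Take net points $z_1,z_2\in\mathbf D$ nearest to $z,z'$, and subtract $(\operatorname{Tr}A\Gamma(z_1))I_n$ from $A$. Lemmas 3.2(a) and 4.2(a) give $F_N\prec1$. Now apply (4.4). Replacing $\Gamma(z_1)$ by $\Gamma(z)$ causes a negligible error, because $|m'|\le\eta^{-2}$.

For the other two parts, set $\tau=\varepsilon/2$. If $E$ is admissible, then $\eta\mapsto N\eta\rho(E+i\eta)$ is continuous, tends to zero as $\eta\downarrow0$, and is at least $cN$ at $\eta=\delta$. So we may choose $\eta(E)\in[cN^{-1+\tau},\delta]$ at which it equals $N^\tau$. Then $E+i\eta(E)\in\mathbf D$. For two such points, a bound $F_N\prec\rho_1\rho_2$ turns (4.4) into
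$$|w_i^*Aw_j|\prec N^{-1+\tau}.\tag{4.5}$$

**(b)** Use the Hermitian and anti-Hermitian parts of
$$\begin{pmatrix}0&0\\0&B-N^{-1}(\operatorname{Tr}B)I_N\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&H\\0&0\end{pmatrix}.$$
For these observables $\phi=0$. Lemma 3.2 applies with $\chi=Y=0$, and gives $F_N\prec\rho_1\rho_2$. Since $\lambda_i,\lambda_j\ge\delta$, (4.5) proves the claim.

**(a)** Choose the net of regular energies so that it contains every regular boundary point of $\mathcal S$; there are $O(n)$ of these. At such a point $\operatorname{Im}m(E)=0$, so (2.2) gives $\rho_0(x)\le C|x-E|^{1/2}$ nearby. Consequently $\rho(E+i\eta)\le C\sqrt\eta$, and $\eta(E)\ge cN^{-2/3+\varepsilon/3}$. It follows that every $i\in\mathcal J$ has a net point $E$ with $|E-\bar\lambda_i|\le N^{-10}$ and $|\lambda_i-E|\le\eta(E)$.

Given $i,j\in\mathcal J$, order their spectral parameters so that $\rho_2\le\rho_1$. This is possible because $A$ is Hermitian. Subtract $(\operatorname{Tr}A\Gamma(E_1))I_n$ from $A$, which does not change $u_i^*Au_j$ when $i\ne j$. Since $\eta_1\rho_1=\eta_2\rho_2$, Lemma 4.2(b) applies, and (4.5) follows. When $i=j$, (2.2) allows us to replace $\Gamma(E_1)$ by $\Gamma(\bar\lambda_i)$. ∎

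*Proof of Corollary 2.6.* Let $E>0$ with $\rho_0(E)>0$. Take imaginary parts in (2.1), and in (2.1) multiplied by $m$. This gives
$$N^{-1}\operatorname{Tr}\Sigma^2|1+m\Sigma|^{-2}=|m|^{-2},\qquad N^{-1}\operatorname{Tr}\Sigma|1+m\Sigma|^{-2}=E.$$
By continuity, $\operatorname{Tr}\Sigma\Gamma(E)=(E|m(E)|^2)^{-1}$ at every regular energy. Part (a) is now Theorem 2.5(a) with $A=\Sigma$. Part (b) is Theorem 2.5(b), since $\|B\|_F=\sqrt d$. ∎

## 5. Analysis of regular energies

*Proof of Lemma 2.2.* (a) For $z\in\mathbb C^+$ within distance $c_0/2$ of $E$, the Poisson formula gives $\operatorname{Im}m\ge c$. Since $N^{-1}\|\Phi\|_F^2\le1$, we have $|zm|=|1-N^{-1}\operatorname{Tr}\Phi|\le C$. Thus $|m|\asymp1$, and $|1+\sigma m|\ge\operatorname{Im}m/|m|\ge c$ for every real $\sigma$. So $E$ is admissible. By (4.1) and (4.2), $|m'(z)|=|m|^2/|1-b(z,z)|\le C$, which implies (2.2).

(b) We use the following facts about a regular edge from [KY17, Appendix A]. The value $m_*=m(x_*)$ is real, with $|m_*|\asymp1$. The function $z_0$ is analytic and bounded on a disc of constant radius about $m_*$, with $z_0'(m_*)=0$ and $|z_0''(m_*)|\asymp1$.

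By the inverse function theorem, near $x_*$ we have $m(z)=\varphi(w)$, where $w^2=\pm(z-x_*)$. The function $\varphi$ is analytic and bounded on a disc of constant radius, and it has real Taylor coefficients. The hypothesis gives $\|(1+m_*\Sigma)^{-1}\|\le C$, so all energies sufficiently close to $x_*$ are admissible.

For nearby $x\in\mathcal S$, the value $w$ is purely imaginary, and $\overline{m(x)}=\varphi(-w)$. Hence
$$\operatorname{Re}m(x)=\tfrac12\big(\varphi(w)+\varphi(-w)\big),\qquad|m(x)|^2=\varphi(w)\varphi(-w).$$
Both expressions are even in $w$, so they are bounded analytic functions of $x-x_*$. This proves (2.2). ∎

## References

- **[Ada15]** R. Adamczak. A note on the Hanson–Wright inequality for random vectors with dependencies. *Electron. Commun. Probab.* 20 (2015).
- **[BZ08]** Z. Bai and W. Zhou. Large sample covariance matrices without independence structures in columns. *Statist. Sinica* 18 (2008).
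- **[BX22]** Z. Bao and X. Xu. Extreme eigenvalues of log-concave ensemble. arXiv:2212.11634.
- **[CL26]** G. Chen and X. Lyu. Tracy–Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.
- **[CEH23]** G. Cipolloni, L. Erdős and J. Henheik. Eigenstate thermalisation at the edge for Wigner matrices. arXiv:2309.05488.
- **[CEHK23]** G. Cipolloni, L. Erdős, J. Henheik and O. Kolupaiev. Gaussian fluctuations for the equipartition principle in Wigner matrices. *Forum Math. Sigma* 11 (2023).
- **[CES21]** G. Cipolloni, L. Erdős and D. Schröder. Eigenstate thermalization hypothesis for Wigner matrices. *Comm. Math. Phys.* 388 (2021).
- **[CES22a]** G. Cipolloni, L. Erdős and D. Schröder. Optimal multi-resolvent local laws for Wigner matrices. *Electron. J. Probab.* 27 (2022).
- **[CES22b]** G. Cipolloni, L. Erdős and D. Schröder. Rank-uniform local law for Wigner matrices. *Forum Math. Sigma* 10 (2022).
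- **[Deu91]** J. M. Deutsch. Quantum statistical mechanics in a closed system. *Phys. Rev. A* 43 (1991).
- **[EHR26]** L. Erdős, J. Henheik and V. Riabov. Anomalous rate of eigenstate thermalisation at singularities of the density of states. Preprint, 2026.
- **[ER24]** L. Erdős and V. Riabov. Eigenstate thermalization hypothesis for Wigner-type matrices. *Comm. Math. Phys.* 405 (2024).
- **[FMPW26]** Z. Fan, R. Ma, E. Paquette and Z. Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
- **[HRS07]** J. W. Helton, R. Rashidi Far and R. Speicher. Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints. *Int. Math. Res. Not.* (2007).
- **[KY17]** A. Knowles and J. Yin. Anisotropic local laws for random matrices. *Probab. Theory Related Fields* 169 (2017).
- **[LP11]** O. Ledoit and S. Péché. Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* 151 (2011).
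- **[LP24]** Z. Lin and G. Pan. Eigenvector overlaps in large sample covariance matrices and nonlinear shrinkage estimators. arXiv:2404.18173.
- **[MM26]** R. Ma and T. Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
- **[MP67]** V. A. Marchenko and L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. *Mat. Sb.* 72 (1967).
- **[Nyk26]** A. Nykyforchyn. Eigenstate thermalization hypothesis for sample covariance matrices with general covariance. arXiv:2612.09201.
- **[SC95]** J. W. Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. *J. Multivariate Anal.* 54 (1995).
- **[SW19]** P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. *Electron. Commun. Probab.* 24 (2019).
- **[Sre94]** M. Srednicki. Chaos and quantum thermalization. *Phys. Rev. E* 50 (1994).
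- **[Tro12]** J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12 (2012).
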